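\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Remark}{Remark}

\newcommand{\bc}{\mathbf{c}}
\newcommand{\va}{\boldsymbol{\alpha}}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\title{Hitting times for all color patterns of Hamilton cycles in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that w.h.p.\ a randomly edge colored random graph process contains Hamilton cycles with all $k^n$ color patterns from the moment that each of its $k$ colors has minimum degree two. The number of colors and their distribution are arbitrary. The same holds for $k\le n$ independent random graphs, so the sharp threshold for Hamilton-universality of $n$ random graphs is $2\log n/n$. For a fixed number of colors we also find the sharp threshold of every individual pattern, and the hitting time of every balanced one.
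\end{abstract}

\section{Introduction}

\subsection{All patterns at once}
A \emph{colored graph} is a sequence $G=(G_1,\ldots,G_k)$ of graphs on $V=[n]$; the edges of $G_j$ have color $j$. A \emph{pattern} is a sequence $\bc=(c_i)_{i\in\mathbb Z_n}$ of colors. We say that $G$ \emph{contains} $\bc$ if $V$ has a cyclic ordering $(x_i)_{i\in\mathbb Z_n}$ with $x_ix_{i+1}\in G_{c_i}$ for all $i$. If $G$ contains every pattern then it is \emph{Hamilton-universal}.

We study two processes, indexed by a time $p\in[0,1]$.
\begin{description}
\item[Model A.] Let $\va=(\alpha_1,\ldots,\alpha_k)$ be a probability vector with positive entries. Each edge of $K_n$ independently gets a uniform arrival time in $[0,1]$ and a color with distribution $\va$. At time $p$ we see the graph $G_{n,p;\va}$ of Frieze and Pegden \cite{FP}.
\item[Model B.] Each edge of $K_n$ gets an independent uniform arrival time for each color. At time $p$ we see $k$ independent copies of $G_{n,p}$.
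\end{description}
Let $\tau(\bc)$ be the first time at which the process contains $\bc$. Let $\tau_2$ be the first time at which every $G_j$ has minimum degree at least two. A time is $\infty$ if the event never occurs. The constant patterns show that $\max_\bc\tau(\bc)\ge\tau_2$.

For fixed $k$ and $\va$, Theorem 1 of \cite{FP} shows that any one given pattern is present w.h.p.\ once $\amin p$ is above the Hamiltonicity threshold, where $\amin=\min_j\alpha_j$. That paper asks for a hitting time version, and for a version in which all patterns appear simultaneously. Our main result gives both, and it allows the number of colors to grow.

\begin{theorem}\label{main}
Let $k=k(n)\le n$, and in Model A let $\va=\va(n)$ be arbitrary. In both models, w.h.p.
\[
\max_{\bc}\tau(\bc)=\tau_2 .
\]
\end{theorem}

\begin{corollary}\label{limit}
Let $z$ be a real constant.
\begin{itemize}
\item[(a)] In Model A, fix $k$ and $\va$, and let $\kappa$ be the number of $j$ with $\alpha_j=\amin$. At time $p=(\log n+\log\log n+z)/(\amin n)$, the probability of Hamilton-universality tends to $\exp(-\kappa e^{-z})$.
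\item[(b)] In Model B with $k\le n$, at time $p=(\log (kn)+\log\log (kn)+z)/n$, this probability tends to $\exp(-e^{-z})$.
\end{itemize}
\end{corollary}

\begin{Remark}
For $k=n$ in Model B, Christoph, Martinsson and Milojevi\'c \cite{CMM} proved Hamilton-universality when $p\ge C\log n/n$, for a large constant $C$. By part (b), the optimal constant is $2$.
\end{Remark}
\begin{Remark}
The condition $k\le n$ costs nothing in Model A, since there $k>n$ forces $\tau_2=\infty$.
\end{Remark}

\subsection{Individual patterns}
Now take Model A with $k$ and $\va$ fixed. Many patterns appear well before $\tau_2$. For $S\subseteq[k]$ let $\alpha(S)=\sum_{j\in S}\alpha_j$. Call $i\in\mathbb Z_n$ \emph{$S$-free} if $c_{i-1},c_i\notin S$, and let $f_S(\bc)$ be the number of $S$-free indices. A vertex that sees no color of $S$ must sit at an $S$-free index. This obstruction turns out to determine the threshold. Let
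\[
t(\bc)=\max_{\emptyset\ne S\subseteq[k]}\ \frac1{\alpha(S)}\left(1-\frac{\log(1+f_S(\bc))}{\log n}\right),
\qquad\text{so that }1\le t(\bc)\le \frac1{\amin}.
\]

\begin{theorem}\label{sharp}
In Model A, fix $k$, $\va$ and $\e>0$. W.h.p.\ every pattern $\bc$ satisfies
\[
\left|\tau(\bc)-\frac{t(\bc)\log n}{n}\right|\le\frac{\e\log n}{n}.
\]
\end{theorem}

Let $\Pi(\bc)$ be the set of unordered pairs $\{c_{i-1},c_i\}$, where the two entries may be equal. Call $\bc$ \emph{balanced} if each pair in $\Pi(\bc)$ occurs for at least $n/\log n$ values of $i$. For a set $\Pi$ of pairs, let $\tau_\Pi$ be the first time at which every vertex lies in two distinct edges whose colors form a pair in $\Pi$.

\begin{theorem}\label{balanced}
In Model A, fix $k$ and $\va$. W.h.p.\ every balanced pattern $\bc$ satisfies $\tau(\bc)=\tau_{\Pi(\bc)}$.
\end{theorem}

\begin{Remark}
In particular, w.h.p.\ all but $o(k^n)$ patterns appear at the very moment when the uncolored graph reaches minimum degree two.
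\end{Remark}

\subsection{Prior work}
\paragraph{Prescribed patterns}
For $k=1$, Theorem \ref{main} is the hitting time theorem of Bollob\'as \cite{B} and of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}. Patterns of bounded period were studied by Espig, Frieze and Krivelevich \cite{EFK}, and Anastos and Frieze \cite{AF} found their hitting times. Such patterns are balanced, so Theorem \ref{balanced} extends that result. Chakraborti, Frieze and Hasabnis \cite{CFH} prescribed the number of edges of each color, and raised the problem of thresholds for arbitrary patterns.

\paragraph{Universality}
Bowtell, Morris, Pehova and Staden \cite{BMPS} introduced Hamilton-universality, for dense graphs. The result closest to Theorem \ref{main} is that of \cite{CMM}, quoted above. Montgomery \cite{M} proved analogues of our three theorems for the orientations of a Hamilton cycle in a random digraph.

\paragraph{Methods}
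Our starting point is the scheme of \cite{M}: expose a pseudorandom part of the graph, apply McDiarmid's coupling \cite{McD} to the rest, and take a union bound over patterns. As in \cite{CMM}, we finish with the Hamilton-connectedness of expanders \cite{DMMPS}, and we cover an unwanted set by a long path followed by a colored Friedman--Pippenger embedding \cite{FrPi} with rollback \cite{DKN}.

This scheme gives a failure probability $e^{-\delta n^2p}$ with $\delta$ small, so it needs a large constant to pay for $n^n$ patterns. The main new idea removes this loss. We reduce the problem to embedding the last $O(n/r)$ colors of the pattern, and we do so in $r^2$ ways, indexed by lines of an affine plane. The $r^2$ attempts use disjoint sets of random edges. They all fail with probability $e^{-\delta n^2p}$, where $\delta$ does not depend on $r$, while the union bound now has only $k^{O(n/r)}$ terms. The price is that we must work in small vertex sets, in which every vertex may be isolated in some color. The filters of Section \ref{tools} deal with this.

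\section{Embedding tools}\label{tools}
Throughout, $n$ is sufficiently large and
\begin{gather*}
\om=\log\log\log n,\qquad \lambda=(\log\om)^{1/4},\qquad d=\frac{\log n}{\lambda^2},\qquad D=2\left\lceil\frac{\log n}{\lambda^3}\right\rceil,\\
s=\left\lceil\frac{\lambda^2n}{\log n}\right\rceil,\qquad m=\left\lceil\frac n{\om^2}\right\rceil,\qquad h=\left\lceil\frac{2\log n}{\log\log n}\right\rceil .
\end{gather*}
Thus $D=o(d)$, $d=o(\log n)$, $(D/10)^h>n$ and $s\om^3h=o(m)$. A set of vertices is \emph{large} if its size is at least $n/\sqrt\lambda$. We write $N_j(v)$ for the neighborhood of $v$ in $G_j$, and $d_j(v,Y)=|N_j(v)\cap Y|$.

\subsection{Pseudorandom properties}
Let $K\ge1$ be a constant. A random colored graph with $k\le n$ colors is \emph{$K$-standard} if
\begin{itemize}
\item the color sets $\chi(e)=\{j:e\in G_j\}$, $e\in\binom V2$, are independent and identically distributed;
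\item each $p_j=\PP(j\in\chi(e))$ lies between $\log n/(Kn)$ and $K\log n/n$;
\item the $k$ events $\{j\in\chi(e)\}$ are either mutually exclusive or independent.
\end{itemize}

\begin{lemma}\label{pseudo}
Let $G$ be $K$-standard and let $F$ be an independent copy of $G_{n,\xi}$, with $0<\xi\le1$ constant. W.h.p.\ the colored graph $G\cap F=(G_j\cap F)_{j\in[k]}$ has the following properties.
\begin{itemize}
\item[\rm P1] If $j\in[k]$ and $|Y|\ge n/\lambda$, then fewer than $s$ vertices $v$ have $d_j(v,Y)<2d$.
\item[\rm P2] If $|Y|\le n/\om$ and $t\in\{D,d/2\}$, then at most $10|Y|/t$ pairs $(v,j)$ have $d_j(v,Y)\ge t$.
\item[\rm P3] Any two disjoint sets of size $m$ are joined by edges of all colors.
\end{itemize}
\end{lemma}
\begin{proof}
If P1 fails, then some disjoint sets of sizes $s$ and $\lceil n/(2\lambda)\rceil$ are joined by fewer than $2ds$ edges of some color $j$. For given sets and color, this number is binomial with mean $\Omega(\lambda n)$, whereas $2ds=O(n)$. By the Chernoff bound, P1 fails with probability at most $k4^ne^{-\Omega(\lambda n)}=o(1)$. Similarly, P3 fails with probability at most $k4^n\exp(-\xi m^2\log n/(Kn))=o(1)$.

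Suppose that P2 fails for a set $Y$ of size $y$. Then $y\ge t$. Choose $x=\lceil10y/t\rceil\le11y/t$ of the offending pairs. They account for at least $xt/2\ge5y$ distinct colored edges, among at most $xy$ candidates. Since $t\ge\log n/\lambda^3$ and $\om=e^{\lambda^4}$, the probability of this is at most
\[
\sum_{t\le y\le n/\om}\binom ny(kn)^x\binom{xy}{5y}\left(\frac{K\log n}n\right)^{5y}
\le\sum_{t\le y\le n/\om}\left(\frac{en}y\,e^{22\lambda^3}\left(\frac{11K\lambda^3y}n\right)^5\right)^y=o(1).\qedhere
\]
\end{proof}

The rest of this section is deterministic. Fix a colored graph satisfying P1--P3, and a pattern $\bc$. Let
\[
\partial Y=\{v: d_j(v,Y)\ge D\text{ for some }j\}.
\]
The map $\partial$ is monotone, and $|\partial Y|\le10|Y|/D$ when $|Y|\le n/\om$. If $|B|\le n/(2\om)$, then iterating $Y\mapsto B\cup\partial Y$ from $Y=B$ gives a set $\overline B$ with
\begin{equation}\label{closure}
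B\subseteq\overline B,\qquad \partial\overline B\subseteq\overline B,\qquad|\overline B|\le2|B|.
\end{equation}

\subsection{Filters}
We call the elements of $\mathbb Z_n$ \emph{positions}. Let $R\subseteq V$ and let $(Z_i)_{i\in\mathbb Z_n}$ be subsets of $V$. Let $i'=i\pm1$, and let $j$ be the color that $\bc$ prescribes between $i$ and $i'$. A vertex $v$ \emph{can move from $i$ to $i'$} if
\[
d_j(v,R)\ge d\quad\text{and}\quad d_j(v,R\cap Z_{i'})<D .
\]
The sequence $(Z_i)$ is a \emph{filter} for $R$ if, for every $i$, every $v\notin Z_i$ can move from $i$ to both $i-1$ and $i+1$.

The constant sequence $V$ is a filter, and a termwise intersection of filters is a filter. So there is a smallest filter $(Z_i(R))$, and moves will refer to this one. We say that $v$ is \emph{$R$-good at $i$} if $v\notin Z_i(R)$. It is \emph{$R$-typical} if it is $R$-good at all but at most $m$ positions.

\begin{lemma}\label{filter}
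(a) If $R$ is large, then $|Z_i(R)|\le3s$ for all $i$, and all but at most $3s\om^2$ vertices are $R$-typical.

(b) Given $O(1)$ large sets $R$ and a set $Q$ with $|Q|\le s$, there is a set $E\supseteq Q$ with $|E|\le s\om^3$ such that, for each of these $R$, every vertex outside $E$ is $(R\setminus E)$-typical.
\end{lemma}
\begin{proof}
Let $\Lambda_j=\{v:d_j(v,R)<2d\}$, so $|\Lambda_j|<s$ by P1. Start with all $Z_i$ empty, and repeatedly make the simultaneous replacements
\[
Z_i\leftarrow\Lambda_{c_{i-1}}\cup\Lambda_{c_i}\cup\partial Z_{i-1}\cup\partial Z_{i+1}.
\]
The sets increase, and by induction their sizes are at most $2s+60s/D\le3s$. The limit $(Z_i)$ is a filter. At most $3sn/m\le3s\om^2$ vertices lie in more than $m$ of its terms. This proves (a).

For (b), let $B$ consist of $Q$ and these exceptional vertices, for all the given sets $R$, and let $E=\overline B$. If $v\notin Z_i\cup E$ and $j\in\{c_{i-1},c_i\}$, then $d_j(v,R\setminus E)\ge2d-D\ge d$ by \eqref{closure}. Also $(R\setminus E)\cap(Z_{i'}\cup E)\subseteq Z_{i'}$. So $(Z_i\cup E)$ is a filter for $R\setminus E$.
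\end{proof}

\subsection{Filling short gaps}
A \emph{placement} is an injective map from a set of positions to $V$. Vertices outside its image are \emph{unused}. A \emph{gap} is a maximal interval of empty positions. To \emph{fill} a gap is to put unused vertices in all its positions, so that each edge of the cycle with an end in the gap is present in its prescribed color. A \emph{segment} is a placement on an interval in which consecutive vertices are joined in the prescribed colors.

\begin{lemma}\label{thread}
Take a nonempty placement that uses no vertex of $R$, and select some of its gaps. Suppose that each selected gap has at least $5h$ positions, that together they have at most $n/(4\om)$ positions, and that each vertex bordering a selected gap can move into it. Let $B$ be a set of at most $s\om^3$ unused $R$-typical vertices. If $B\neq\emptyset$, suppose also that some selected gap has at least $2m$ positions. Then the selected gaps can be filled with vertices of $R\cup B$ so that all of $B$ is used.
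\end{lemma}
The set $B$ may meet $R$. We handle this by arranging $B$ in layers, in the spirit of the covering lemma of \cite{M}. The extension and release operations below are those of \cite{FrPi,DKN,CMM}.
\begin{proof}
For each $b\in B$ choose a position $i(b)$ in the long gap at which $b$ is $R$-good. We require these positions to be at distance more than $5h$ from each other and from all placed vertices. A greedy choice works, as $m+(|B|+2)(10h+1)<2m$.

\emph{Ranks.} Let $Y_0=\overline B$ and $Y_{t+1}=\partial Y_t$. These sets decrease, and $Y_h=\emptyset$ because $(D/10)^h>n$. The \emph{rank} $\rho(v)\le h$ is the number of sets $Y_t$ that contain $v$. A \emph{port} is a pair $(v,j)$ with $d_j(v,R)\ge d$. For a port let
\[
\Gamma(v,j)=\{w\in N_j(v)\cap R:\ \rho(w)<\max\{\rho(v),1\}\}.
\]
If $t=\max\{\rho(v),1\}$, then $v\notin Y_t=\partial Y_{t-1}$. Hence $|\Gamma(v,j)|\ge d-D\ge d/2$. For a set $X$ of ports let $\Gamma(X)=\bigcup_{\pi\in X}\Gamma(\pi)$. By P2,
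\begin{equation}\label{expand}
|\Gamma(X)|\ge\min\{n/\om,\ d|X|/20\}.
\end{equation}

\emph{The invariant.} We maintain a set $O$ of \emph{occupied} vertices, initially empty and always of size at most $n/(2\om)$. An occupied vertex $w$ may be \emph{charged} to one port $\pi$ with $w\in\Gamma(\pi)$. Let $\mu(\pi)$ be the number of vertices charged to $\pi$. Initially all ports are \emph{active}. Let $M=\lceil20n/(\om d)\rceil$, so that $DM=o(n/\om)$. We maintain
\begin{equation}\label{inv}
\Phi(X):=|\Gamma(X)\setminus O|-\sum_{\pi\in X}(2D-\mu(\pi))\ge0
\end{equation}
for all sets $X$ of at most $2M$ active ports. By \eqref{expand} this holds initially. It remains true if we deactivate ports, or if we occupy a vertex that lies in $\Gamma(\pi)$ for no active $\pi$. It also remains true if we \emph{release} a charged vertex, that is, remove it from $O$ and cancel its charge.

\emph{Extension.} Suppose that $v$ can move from $i$ to $i'$, that $j$ is the color between these positions, and that $\pi=(v,j)$ is active with $\mu(\pi)\le D$. We claim that some $w\in\Gamma(\pi)\setminus O$ that is $R$-good at $i'$ can be occupied and charged to $\pi$ without violating \eqref{inv}.

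Call a set $X$ of at most $2M$ active ports \emph{tight} if $\Phi(X)=0$. If $M\le|X|\le2M$, then $\Phi(X)\ge n/(2\om)-4DM>0$. So tight sets have size less than $M$. As $\Phi$ is submodular, the union of two tight sets is therefore tight. Let $X_0$ be the union of all tight sets that do not contain $\pi$. Then
\[
0\le\Phi(X_0\cup\{\pi\})=|\Gamma(\pi)\setminus(O\cup\Gamma(X_0))|-(2D-\mu(\pi)).
\]
So $\Gamma(\pi)\setminus(O\cup\Gamma(X_0))$ has at least $D$ elements, and one of them, $w$, is outside $Z_{i'}(R)$. Occupying $w$ and charging it to $\pi$ does not change $\Phi(X)$ if $\pi\in X$ or if $X$ is tight. It lowers any other value by at most one. This proves the claim.

The new vertex is good at its position, so extensions can be iterated. Each extension lowers the rank until the rank is zero, after which it stays zero.

\emph{Covering $B$.} First make $h$ successive extensions into each selected gap from each of its two bordering vertices. Then go through the vertices $b\in B$ in order of nonincreasing rank. If $b$ is already occupied, do nothing. Otherwise deactivate all ports at vertices of rank greater than $\rho(b)$. Since $\rho(b)\ge1$, no active port $\pi$ now has $b\in\Gamma(\pi)$. Occupy $b$, place it at $i(b)$, and make $h$ successive extensions from it in each direction. These use only active ports.

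Now all of $B$ is placed. What remains of the selected gaps is a family of gaps with at least $3h$ positions each. Their bordering vertices have rank zero and are $R$-good at their positions. Ports at vertices of rank zero are all still active.

\emph{Closing the gaps.} Treat these gaps one at a time. Extend from one side until exactly $2h$ positions remain. From each bordering vertex, use extensions to grow a tree of depth $h$ into the gap, with $\lceil m(D/2)^{t-h}\rceil$ vertices at depth $t$ and at most $D/2$ children per vertex. The two trees are disjoint. Each has $m$ leaves and at most $3m$ vertices. By P3, an edge of the prescribed color joins the two sets of leaves. Keep the resulting path and release the other tree vertices.

Throughout, $\mu(\pi)\le D/2+2$ for every port and $|O|\le n/(4\om)+6m\le n/(2\om)$, so all our extensions are legitimate.
\end{proof}

\subsection{Long segments}
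The next proof is a version of the familiar halving argument for growing trees in expanders.

\begin{lemma}\label{long}
Let $R$ and $T$ be large, let $B$ be disjoint from $T$, and let $a$ be a position. There is a segment in $B\cup T$, starting at $a$, that misses at most $10s$ vertices of $B$ and uses at most $3n/\lambda$ vertices of $T$. All its vertices are $R$-good at their positions.
\end{lemma}
\begin{proof}
We maintain a rooted forest $\cT$ in $B\cup T$ with levels $0,\ldots,t$. Vertices on level $i$ are $R$-good at $a+i$ and are joined to their children in color $c_{a+i}$. There are exactly $s$ leaves, all on level $t$, and the \emph{excess} $|V(\cT)|-(t+1)$ is at most $4s$. We start with $t=0$ and $s$ suitable vertices of $T$.

In each round let $B'=B\setminus V(\cT)$, and stop if $|B'|<6s$. By P1, fewer than $n/\lambda$ vertices have no neighbor in color $c_{a+t}$ among the leaves.
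\begin{itemize}
\item[(i)] If $|B'|\ge2n/\lambda$, attach to the leaves $2s$ vertices of $B'$ that are $R$-good at $a+t+1$.
\item[(ii)] Otherwise, take at least $n/\lambda$ vertices of $T\setminus V(\cT)$ that are $R$-good at $a+t+1$ and are joined to a leaf in color $c_{a+t}$. By P1 and Lemma \ref{filter}(a), at least $2s$ vertices of $B'$ are $R$-good at $a+t+2$ and have a neighbor among these in color $c_{a+t+1}$. Attach $2s$ of them through such neighbors.
\end{itemize}
The excess is now at most $8s$. List the $2s$ vertices of the last level in depth-first order. Let $\cT_1$ consist of the first $s$ and their ancestors, and $\cT_2$ of the last $s$ and their ancestors. A vertex in both is an ancestor of the $s$th vertex of the list, so they share at most one vertex per level. Their excesses therefore sum to at most $8s$. Replace $\cT$ by the one with smaller excess.

After $N$ rounds, each path from a root to a leaf has exactly $N$ vertices in $B$. So $|B|-N-4s\le|B'|\le|B|-N$. It follows that the process stops, and that case (ii) occurs at most $2n/\lambda$ times. Thus $|V(\cT)\cap T|\le3n/\lambda$ throughout, which justifies the choice in (ii). At the end, any path from a root to a leaf misses at most $6s+4s$ vertices of $B$.
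\end{proof}

\begin{lemma}\label{sweep}
Let $B,R,T$ be disjoint, let $R,T,R^*$ be large, and suppose that all vertices of $B$ are $R$-typical. Let $x\notin B\cup R\cup T$ be $R$-good at $a$. There is a segment that starts with $x$ at position $a$, continues in $B\cup R\cup T$, and contains all of $B$. Its last vertex lies in $T$ and is $R^*$-good at its position.
\end{lemma}
\begin{proof}
Place $x$ at $a$ and apply Lemma \ref{long} starting at $a+6h$. Say the resulting segment ends at $a'$. At $a'+3m$ place an unused vertex of $T$ that is both $R$-good and $R^*$-good there. The interval from $a$ to $a'+3m$ has at most $|B|+4n/\lambda<n$ positions. Fill its two gaps by Lemma \ref{thread}, using the at most $10s$ remaining vertices of $B$.
\end{proof}

\section{An extension theorem}
Fix a partition of $\mathbb Z_n$ into intervals, called \emph{blocks}, each with between $3m$ and $4m$ positions. There are at most $\om^2/3$ blocks. Given a constant $\eta>0$, fix a set $R_0$ of $\lceil(1-\eta)n\rceil$ vertices. A vertex $v$ is \emph{$j$-poor} if $d_j(v,R_0)<2d$, and \emph{poor} if it is $j$-poor for some $j$. The following theorem reduces all our results to placing the poor vertices.

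\begin{theorem}\label{ext}
Fix $K,L\ge1$ and $0<\eta\le1/(4L)$, and let $G$ be $K$-standard. W.h.p.\ the following holds for every pattern $\bc$ and every placement. Let $Q$ be the set of placed vertices, and suppose that
\begin{itemize}
\item[(a)] $Q$ contains all poor vertices, $|Q|\le s$, and $d_j(v,Q)\le d/2$ for all $v$ and $j$;
\item[(b)] the placement meets at most $L$ blocks, and every gap has at least $5h$ positions;
\item[(c)] if a vertex borders a gap, and the color prescribed between it and that gap is $j$, then it is not $j$-poor.
\end{itemize}
Then all the gaps can be filled in $G$.
\end{theorem}
Nothing is assumed or asserted about edges between consecutive placed vertices.

We need two known results. The first is due to Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov. Here $N(X)$ is the set of vertices outside $X$ with a neighbor in $X$.

\begin{theorem}[{\cite[Theorem 7.1]{DMMPS}}]\label{hc}
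There is a constant $C\ge2$ with the following property. Let $H$ be a graph on $w\ge3$ vertices. Suppose that $|N(X)|\ge C|X|$ whenever $|X|<w/(2C)$, and that any two disjoint sets of size at least $w/(2C)$ are joined by an edge. Then any two distinct vertices of $H$ are the ends of a Hamilton path.
\end{theorem}

The second is McDiarmid's coupling \cite{McD}, in a form close to those in \cite{FP,CMM}.

\begin{lemma}\label{couple}
Let $\cP$ be a finite set and let $\chi(e)$, $e\in\cP$, be independent random subsets of $[k]$ with $\PP(j\in\chi(e))\ge q$ for all $e,j$. Let $H$ contain each element of $\cP$ independently with probability $q$. For any family $\mathcal F$ of maps from subsets of $\cP$ to $[k]$,
\[
\PP\big(\exists\phi\in\mathcal F:\ \phi(e)\in\chi(e)\text{ for all }e\in\operatorname{dom}\phi\big)\ \ge\ \PP(\exists\phi\in\mathcal F:\ \operatorname{dom}\phi\subseteq H).
\]
\end{lemma}
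\begin{proof}
For one $e$ at a time, replace $\chi(e)$ by $[k]$ if $e\in H$ and by $\emptyset$ otherwise. Condition on all the other sets. If the event on the left still depends on $\chi(e)$, then it holds exactly when $\chi(e)$ meets a certain nonempty set of colors. This has probability at least $q$ before the replacement, and exactly $q$ after it.
\end{proof}

We now start the proof of Theorem \ref{ext}. Let $\gamma=1/(100C)$, fix a prime $r\ge100K/(\gamma^2\eta)$, and put
\[
\xi=\left(\frac{\gamma\eta}{10r}\right)^2,\qquad q=\frac{\log n}{Kn}.
\]
Split $V\setminus R_0$ into sets $R_1$ and $U$, where $U$ is a union of $r^2$ \emph{cells} of size $\lfloor\eta n/(2r^2)\rfloor$, indexed by the points of $\mathbb F_r^2$. For each of the $r^2$ nonvertical lines $\ell$, let $U_\ell$ be the union of the cells on $\ell$. These sets have a common size $u\sim\eta n/(2r)$.

Let $F$ be an independent copy of $G_{n,\xi}$ and let $G'=G\cap F$. W.h.p.\ both $G$ and $G'$ satisfy P1--P3, and $F$ has at most $\xi n^2\le\gamma^2u^2/4$ edges. Unless we say otherwise, goodness, typicality and the lemmas of Section \ref{tools} refer to $G'$.

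Let a pattern and a placement be given. In each $U_\ell$ choose disjoint sets $R_\ell,R'_\ell,T_\ell$ of size $\lfloor u/10\rfloor$. Apply Lemma \ref{filter}(b) to $Q$ and all the sets $R_\ell,R'_\ell$, to obtain $E$. Delete $E$ from $R_1$ and from all the sets $R_\ell,R'_\ell,T_\ell$, keeping their names. They remain large, and every vertex outside $E$ is typical for every $R_\ell$ and $R'_\ell$. The construction has four steps.
\begin{description}
\item[Step 1] Fill the blocks near the given placement, using all of $E$ and otherwise only vertices of $R_0$.
\item[Step 2] Fill all remaining gaps but the longest, using vertices of $R_0\cup R_1$.
\item[Step 3] For each line $\ell$ separately, continue into the last gap until all unused vertices lie in $U_\ell$.
\item[Step 4] Show that one of these $r^2$ alternatives can be completed, with the help of the edges of $G$ outside $F$.
\end{description}

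\subsection{Analysis of Step 1}
Take between $1$ and $L$ blocks that contain all the placed vertices, and add the blocks adjacent to them. The union consists of at most $L$ maximal intervals, which we call \emph{runs}, with at most $12Lm$ positions in all. The first and last blocks of each run are empty. At the two end positions of each run, place distinct vertices of $R_0\setminus E$ that are good there for $R_1$ and for all $R_\ell,R'_\ell$. This is possible since only $O(s)$ vertices fail to be good. Call these vertices \emph{anchors}.

For the rest of this step we work in $G$. Let $R$ be $R_0$ with $Q$ and the anchors removed. If $v$ is not $j$-poor, then $d_j(v,R)\ge2d-d/2-2L\ge d$. Since $Q$ contains all poor vertices and is disjoint from $R$, the constant sequence $Z_i=Q$ is a filter for $R$. So every vertex outside $Q$ is $R$-good everywhere. By (c), every vertex bordering a gap can move into it. Lemma \ref{thread}, with $B=E\setminus Q$, fills all the gaps inside the runs.

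\subsection{Analysis of Step 2}
At most $L$ gaps remain, each with at least $3m$ positions. Set aside a longest one; it has at least $n/(2L)$ positions. Treat the other gaps $I$ in turn.

There are at least $|I|+n/(2L)$ unused vertices, and at most $\eta n\le n/(4L)$ of them lie outside $R_0$. So we can choose disjoint sets $B,T\subseteq R_0$ of unused vertices with $|B|=|I|+10s$ and $T$ large. Apply Lemma \ref{long} with $R=R_1$ and truncate the segment, so that it occupies all of $I$ except the first $5h$ and last $5h$ positions. When this has been done for every $I$, one application of Lemma \ref{thread}, with $R=R_1$ and $B=\emptyset$, fills all the resulting short gaps.

\subsection{Analysis of Step 3}
One gap remains, preceded by an anchor $x_0$ and followed by an anchor $y$. Rotate the pattern and the placement so that $y$ is at position $0$. The set $W_0$ of unused vertices satisfies $U\setminus E\subseteq W_0\subseteq V\setminus E$.

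For each line $\ell$, apply Lemma \ref{sweep} from $x_0$ with
\[
B=W_0\setminus U_\ell,\qquad R=R'_\ell,\qquad T=T_\ell,\qquad R^*=R_\ell .
\]
The new vertices of the segment all lie in $W_0$, so it fits in the gap. Let $x_\ell$ be its last vertex and let $W_\ell$ be the set of vertices left unused. Then
\[
U_\ell\setminus(E\cup R'_\ell\cup T_\ell)\subseteq W_\ell\subseteq U_\ell\setminus E .
\]

Define an \emph{$\ell$-task} to be a tuple $(\bc,W,x,y)$ with the following properties.
\begin{itemize}
\item $\bc$ is a pattern, $W\subseteq U_\ell$, $|W|\ge u/2$, and $x,y$ are distinct vertices outside $W$.
\item There is a large set $R\subseteq W$ with $|R|\le u/10$ such that all vertices of $W$ are $R$-typical, $x$ is $R$-good at $-|W|-1$, and $y$ is $R$-good at $0$.
\end{itemize}
The set of $\ell$-tasks is determined by $G'$ alone. The choice $R=R_\ell$ shows that $(\bc,W_\ell,x_\ell,y)$ is an $\ell$-task.

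\subsection{Analysis of Step 4}
Condition on $F$ and $G'$ only, and assume that they have the properties stated above. Let $\cP_\ell$ be the set of pairs in $U_\ell$ that are not edges of $F$ and do not lie within a cell. Two points lie on only one line, so the sets $\cP_\ell$ are pairwise disjoint. The color sets $\chi(e)$ of their pairs are still independent, with their original distribution.

A \emph{solution} of an $\ell$-task is a segment of $G$ on positions $-|W|-1,\ldots,0$ that goes from $x$ to $y$, has interior $W$, and uses only pairs in $F\cup\cP_\ell$.

\begin{lemma}\label{task}
A given $\ell$-task has no solution with probability at most $4^ue^{-q\gamma^2u^2/2}$.
\end{lemma}
\begin{proof}
Let $H$ contain each pair of $\cP_\ell$ independently with probability $q$, and let $g=\lceil\gamma u\rceil$. Between two disjoint $g$-subsets of $U_\ell$ there are at least $g^2-gu/r-\gamma^2u^2/4\ge g^2/2$ pairs of $\cP_\ell$. So, with probability at least $1-4^ue^{-q\gamma^2u^2/2}$,
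\begin{equation}\label{joined}
\text{any two disjoint $g$-subsets of $U_\ell$ are joined by an edge of $H$.}
\end{equation}
By Lemma \ref{couple}, it suffices to find a solution in $G'\cup H$ under assumption \eqref{joined}, where each edge of $H$ is regarded as having all colors.

Let $R$ be as in the definition of a task. Choose disjoint sets $R',T\subseteq W\setminus R$ of size $\lfloor u/20\rfloor$. Let $A=W\setminus(R\cup R'\cup T)$, so that $|A|\ge u/4$. Following \cite{CMM}, let $B\subseteq W$ be a largest set with
\[
|B|\le2g\quad\text{and}\quad|N_H(B)\cap A|\le C|B|.
\]
If $|B|\ge g$, then \eqref{joined} gives $|N_H(B)\cap A|\ge u/4-3g>2Cg$, a contradiction. So $|B|<g$.

We claim that $H[W']$ satisfies the hypotheses of Theorem \ref{hc} whenever
\begin{equation}\label{between}
A\setminus B\subseteq W'\subseteq W\setminus B .
\end{equation}
Let $w=|W'|\ge u/5$. Then $w/(2C)\ge g$, so the second hypothesis follows from \eqref{joined}. Let $X\subseteq W'$ be nonempty. If $|X|\le g$, the maximality of $B$ gives $|N_H(B\cup X)\cap A|>C|B|+C|X|$, and so $|N_H(X)\cap(A\setminus B)|>C|X|$. If $g<|X|<w/(2C)$, then \eqref{joined} gives $|N_H(X)\cap W'|\ge w-|X|-g\ge w/2\ge C|X|$. This proves the claim.

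It remains to cover $B$ using $G'$. Delete $B$ from $R'$ and $T$; both remain large. Let $B_1$ be the set of vertices of $B$ that are not $R'$-typical, so $|B_1|\le3s\om^2$. Place a vertex $x'\in T$ at distance $3m$ after $x$, and a different vertex $y'\in T$ at distance $6h$ before $y$, each good at its position for both $R$ and $R'$. All vertices of $B_1$ are $R$-typical. So Lemma \ref{thread} fills the gaps from $x$ to $x'$ and from $y'$ to $y$ with vertices of $R\cup B_1$, using all of $B_1$.

The unused vertices of $B$ are now all $R'$-typical. Cover them by Lemma \ref{sweep}, starting from $x'$ and with $R'$, $T\setminus\{x',y'\}$, $R'$ in the roles of $R,T,R^*$. The resulting segment ends at some $x''\in T$. Let $W'$ consist of $x''$, $y'$ and the vertices of $W$ that are still unused. Then \eqref{between} holds, and a Hamilton path of $H[W']$ from $x''$ to $y'$ completes the solution.
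\end{proof}

For a word $\mathbf w\in[k]^{u+1}$, say that $\ell$ is \emph{blocked for $\mathbf w$} if some $\ell$-task with $(c_{-u-1},\ldots,c_{-1})=\mathbf w$ has no solution. The existence of a solution depends on the task only through $\mathbf w,W,x,y$. So $\ell$ is blocked for $\mathbf w$ with probability at most
\[
n^22^u\cdot4^ue^{-q\gamma^2u^2/2}\le e^{-q\gamma^2u^2/3}.
\]
For fixed $\mathbf w$ these $r^2$ events are independent, because they depend on the disjoint sets $\cP_\ell$. Moreover
\[
\frac{q\gamma^2ur^2}{3}=(1+o(1))\frac{\gamma^2\eta r}{6K}\log n\ge10\log n .
\]
Hence the probability that all lines are blocked for some word is at most $k^{u+1}n^{-10u}=o(1)$.

Outside this event, whatever the pattern and the initial placement, one of the tasks produced in Step 3 has a solution. That solution fills the last gap, and Theorem \ref{ext} follows. \qed

\section{Proof of Theorem \ref{main} and Corollary \ref{limit}}
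We first bound the probability of being poor in a $K$-standard graph. Let
\[
\sigma_j=\eta^{-2d}e^{-(1-2\eta)np_j}=n^{o(1)}e^{-(1-2\eta)np_j},\qquad\sigma=\sum_j\sigma_j .
\]
\begin{lemma}\label{poor}
Let $V_0$ be a set of $O(1)$ vertices and let $J\subseteq V_0\times[k]$. The event that $v$ is $j$-poor for all $(v,j)\in J$ implies an event that depends only on the pairs between $V_0$ and $V\setminus V_0$, and has probability at most $\prod_{(v,j)\in J}\sigma_j$.
\end{lemma}
\begin{proof}
Let $X=\sum_{(v,j)\in J}d_j(v,R_0\setminus V_0)$, and take the event $X\le2d|J|$. Whether the colors on a pair are exclusive or independent,
\[
\E\,\eta^X\le\prod_{(v,j)\in J}e^{-(1-\eta)|R_0\setminus V_0|p_j}\le\prod_{(v,j)\in J}e^{-(1-2\eta)np_j}.
\]
Now apply the Markov inequality to $\eta^X$.
\end{proof}

\subsection{Locating $\tau_2$}
In Model B put $\alpha_j=1$ for all $j$. In both models, a pair then has color $j$ at time $p$ with probability $\alpha_jp$. Define $p_-$ and $p_+$ by
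\begin{equation}\label{pminus}
n\sum_je^{-\alpha_jnp_-}=\log n,\qquad p_+=\min\{2p_-,1\}.
\end{equation}
At time $p=\min\{p_-,1\}$, let $X$ count the pairs $(v,j)$ such that $\alpha_jp\le4\log n/n$ and $v$ is isolated in $G_j$. The excluded colors contribute at most $n^{-2}$ to $n\sum_je^{-\alpha_jnp}$, so $\E X\ge(1-o(1))\log n$. Two distinct pairs $(v,j),(v',j')$ are both counted with probability at most $(1-\alpha_jp)^{n-2}(1-\alpha_{j'}p)^{n-2}$. Hence $\E X(X-1)\le(1+o(1))(\E X)^2$, and $X>0$ w.h.p.\ by the Chebyshev inequality.

If $p_-\ge1$, then $\tau_2=\infty$ w.h.p.\ and we are done. So assume that $p_-<1$; then $\tau_2>p_-$ w.h.p. If $2p_-\le1$, then at time $2p_-$
\[
\PP(|N_j(v)|\le1)\le4\,\E\,4^{-|N_j(v)|}\le4e^{-1.4\alpha_jnp_-}.
\]
By \eqref{pminus}, the sum of this over all $v,j$ is at most $4\log n\,(\log n/n)^{0.4}=o(1)$. So in all cases, w.h.p.\ either $p_-<\tau_2\le p_+$, or $\tau_2=\infty$ and there is nothing to prove.

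\subsection{Placing the poor vertices}
Call color $j$ \emph{heavy} if $\alpha_jp_->4\log n/n$. Let $G$ be the colored graph at time $p_-$, after deleting edges of heavy colors independently so that color $j$ has density $p_j=\min\{\alpha_jp_-,4\log n/n\}$. By \eqref{pminus}, $np_j\ge\log n-\log\log n$. So $G$ is $4$-standard. We use Theorem \ref{ext} with $L=1$ and $\eta=1/100$. Note that
\[
\sigma\le n^{0.08+o(1)}\sum_je^{-np_j}\le n^{-0.9}.
\]
Let $\bar p=8\log n/n$. This bounds all densities in $G$, and the density at time $p_+$ of every color that is not heavy. By Lemma \ref{poor} and the Markov inequality, the following hold w.h.p.
\begin{itemize}
\item[(i)] \emph{There are at most $n^{0.2}$ poor vertices. Each is poor in exactly one color, and this color is not heavy.}

The expected number of poor vertices is at most $n\sigma\le n^{0.1}$. The expected numbers of vertices that are poor in two colors, or in a heavy color, are at most $n\sigma^2$ and $kn\cdot n^{-3.9}$ respectively.
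\item[(ii)] \emph{For a $j$-poor vertex $v$, let $Q(v)$ consist of $v$ and its neighbors in color $j$ at time $p_+$. The sets $Q(v)$ are pairwise disjoint.}

Given (i), a violation is a path of length one or two between two poor vertices, with edge colors as in this definition. The expected number of these is at most $(n\sigma)^2(2\bar p+n\bar p^2)=o(1)$.
\item[(iii)] \emph{For every vertex $w$ and color $i$, the set $N_i(w)$ in $G$ meets at most three of the sets $Q(v)$.}

Otherwise, by (ii), it meets three of them that do not contain $w$. This gives three paths of length one or two from $w$ to poor vertices, disjoint apart from $w$. Each starts with color $i$, and its second edge, if any, has the color in which its end is poor. The expected number of such configurations is at most $kn\,(n\sigma(\bar p+n\bar p^2))^3\le n^{-0.7+o(1)}$.
\end{itemize}

Assume (i)--(iii), the conclusion of Theorem \ref{ext}, and $p_-<\tau_2\le p_+$. At time $\tau_2$, each $j$-poor vertex $v$ has two distinct neighbors $v',v''\in Q(v)$ in color $j$. By (ii), all these neighbors are distinct and none is poor.

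Let $\bc$ be any pattern. Place the poor vertices in a single block, at spacing $10h$. Suppose that the $j$-poor vertex $v$ is at position $i$. If $c_{i-1}=j$, put $v'$ at $i-1$. If $c_i=j$, put $v''$ at $i+1$. Conditions (b) and (c) of Theorem \ref{ext} hold by construction. The set $Q$ of placed vertices has size at most $3n^{0.2}$, and by (iii) every vertex has at most $9$ neighbors in $Q$ in each color. So (a) holds too.

Filling the gaps gives a Hamilton cycle with pattern $\bc$, all of whose edges are present at time $\tau_2$. This proves Theorem \ref{main}. \qed

\paragraph{Proof of Corollary \ref{limit}.}
By Theorem \ref{main} we need the limit of $\PP(\tau_2\le p)$. In (a), colors with $\alpha_j>\amin$ have minimum degree at least two w.h.p., and we ignore them. In both parts, the remaining colors have a common density $q=\Theta(\log n/n)$.

Let $X$ count the pairs $(v,j)$ with $|N_j(v)|\le1$. For fixed $t$, any $t$ distinct pairs are all counted with probability $(1+o(1))(nqe^{-nq})^t$, uniformly. Indeed, the vertices involved span no edge of the colors involved with probability $1-o(1)$, and the edges leaving them are independent. The outgoing edges at one vertex include at most one of each of $a$ given colors with probability $(1+o(1))(nq)^ae^{-anq}$, in either model. So the factorial moments of $X$ converge to those of a Poisson variable, with mean $\kappa e^{-z}$ in (a) and $e^{-z}$ in (b). \qed

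\section{Proof of Theorems \ref{sharp} and \ref{balanced}}
Here $k$ and $\va$ are fixed. For a constant $t>0$, let $G$ be the colored graph of Model A at time $t\log n/n$. It is $K$-standard for some $K$. We use Theorem \ref{ext} with $L=2^k$. Let $S(v)$ be the set of colors in which $v$ is poor. We need two facts.
\begin{itemize}
\item[F1] If $t\alpha(S)<1$, then w.h.p.\ $(1+o(1))n^{1-t\alpha(S)}$ vertices lie in no edge with color in $S$. These are the isolated vertices of a binomial random graph, and the estimate follows from the Chebyshev inequality.
\item[F2] If $\sigma\le n^{-\theta}$ for a constant $\theta>0$, then w.h.p.\ there are at most $n^{1-\theta/2}$ poor vertices, and every vertex has fewer than $b=\lceil2/\theta\rceil$ poor neighbors. Indeed, by Lemma \ref{poor} the expected number of poor vertices is at most $n\sigma$, and the expected number of vertices with $b$ poor neighbors is at most $n(t\sigma\log n)^b=o(1)$.
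\end{itemize}

\paragraph{Proof of Theorem \ref{sharp}.}
Fix $t>0$ and $0<\e<1$. We show that w.h.p.\ $G$ contains no pattern with $t(\bc)\ge t+\e$, and every pattern with $t(\bc)\le t-\e$. Applying this to finitely many multiples $t$ of $\e$ gives the theorem with $2\e$ in place of $\e$.

If $t(\bc)\ge t+\e$, then $1+f_S(\bc)\le n^{1-(t+\e)\alpha(S)}$ for some nonempty $S$. In particular $t\alpha(S)<1$. By F1, more than $f_S(\bc)$ vertices need an $S$-free position. So $G$ does not contain $\bc$.

For the other direction we may assume that $t\ge1$. Let $\theta=\e\amin/2$ and $\eta=\min\{1/(4L),\theta/(4t)\}$. Then $\sigma_j=n^{-(1-2\eta)t\alpha_j+o(1)}$, so $\sigma\le n^{-\theta}$ and F2 applies. For nonempty $S$, let $n_S$ be the number of vertices with $S(v)=S$. By Lemma \ref{poor} and the Markov inequality, w.h.p.\ $n_S\le n^{1-t\alpha(S)+\theta}$ for all such $S$.

Now let $t(\bc)\le t-\e$. For every nonempty $S$,
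\[
1+f_S(\bc)\ge n^{1-t\alpha(S)+2\theta}\ge n^\theta n_S .
\]
So for each $S$ with $n_S\ge1$, some block contains at least $n^\theta n_S/\om^2$ positions that are $S$-free. Go through these sets $S$ in order of nondecreasing $n_S$. Put the vertices with $S(v)=S$ at $S$-free positions of the corresponding block, keeping all placed vertices at distance at least $10h$ from each other. This is possible, because at most $2^kn_S\cdot20h$ positions are excluded while $S$ is being treated.

This placement of the poor vertices satisfies (b) and (c) of Theorem \ref{ext}, and it satisfies (a) by F2. No two placed vertices are consecutive, so filling the gaps shows that $G$ contains $\bc$. \qed

\paragraph{Proof of Theorem \ref{balanced}.}
Clearly $\tau(\bc)\ge\tau_{\Pi(\bc)}$. There are $O(1)$ possible sets $\Pi$, so we may fix one and consider the balanced patterns with $\Pi(\bc)=\Pi$. Call $S\subseteq[k]$ a \emph{cover} if it meets every pair in $\Pi$. Let $t^*\ge1$ be the maximum of $1/\alpha(S)$ over all covers. We have $f_S(\bc)=0$ for covers and $f_S(\bc)\ge n/\log n$ for all other $S$. So $t(\bc)=t^*$.

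Let $\theta=\amin/4$, $\eta=\min\{1/(4L),\theta/4\}$ and $t=(1-\eta)t^*$. By F1 and Theorem \ref{sharp}, w.h.p.
\[
\frac{t\log n}n<\tau_\Pi\le p_+:=\frac{2t^*\log n}n .
\]
In $G$ we have $\sigma_j\le n^{-(1-3\eta)t^*\alpha_j}$. Therefore
\[
\sigma\le n^{-2\theta}\qquad\text{and}\qquad\sum_{S\text{ a cover}}\ \prod_{j\in S}\sigma_j\le n^{-1+\theta}.
\]
In particular F2 applies. Call $v$ \emph{critical} if $S(v)$ is a cover. By Lemma \ref{poor}, the expected number of edges at time $p_+$ between a critical vertex and a poor vertex is $O(n^{-\theta}\log n)$. The expected number of paths of length at most four between two critical vertices is $O(n^{-1+2\theta}\log^4n)$. So w.h.p.\ there are no such edges or paths.

Assign a pair in $\Pi$ to each poor vertex $v$. If $v$ is not critical, choose a pair disjoint from $S(v)$. If $v$ is critical, choose two edges $vv',vv''$, present at time $\tau_\Pi$, whose colors form a pair in $\Pi$, and assign that pair. The vertices $v',v''$ are all distinct and are not poor. Every vertex has neighbors in at most one of the triples $\{v,v',v''\}$.

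Let $\bc$ be balanced with $\Pi(\bc)=\Pi$. For each of the at most $2^k$ pairs in $\Pi$, choose a block in which it occurs as $\{c_{i-1},c_i\}$ at least $n/(\om^2\log n)$ times. By F2, we can greedily place each poor vertex at an occurrence of its pair in the interior of the corresponding block, with mutual distances at least $10h$. If $v$ is critical, put $v'$ and $v''$ next to it, on the sides that match the colors. The hypotheses of Theorem \ref{ext} hold, and filling the gaps shows that $\tau(\bc)\le\tau_\Pi$. \qed

\section{Comments and open problems}
Theorem \ref{sharp} is proved only for fixed $k$, and it would be interesting to find the threshold of an individual pattern when $k$ grows. For unbalanced patterns we determine $\tau(\bc)$ only to first order. An example for oriented cycles in \cite{M} suggests that the colored degrees alone need not determine the exact time.

Frieze and Pegden \cite{FP} also consider patterns on the vertices, for which they give the order of the threshold. Lemma \ref{couple} does not apply to vertex colors, and our argument does not give the sharp constant there.

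\end{document}
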